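\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\X}{\mathsf{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\homo}{\mathsf{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lfs}{\mathrm{lfs}}
\newcommand{\dX}{d_{\mathsf{X}}}
\newcommand{\tT}{\tilde{T}}
\DeclareMathOperator{\conv}{Conv}

\begin{document}

\title{A Short Proof of Parameter-free Homology Inference\\ for Data on Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dey, Dong and Wang showed that the homology of a smooth compact manifold of known dimension in $\R^k$ can be computed, with no user-supplied scale, from any sample that is dense relative to the local feature size. Their algorithm thins the sample and returns the persistent homology of a pair of weighted Rips complexes. We give a short proof of their theorem, for the same algorithm with the same constants. Iterating a single continuous map retracts a neighborhood onto the manifold and moves each point by at most $7/2$ times its distance to the manifold. Two straight-line homotopies then identify the persistent homology of the pair. The proof needs no gradient flow, critical point theory, nerve theorem or interleaving of filtrations. It gives the explicit sampling condition $\eps\le 10^{-4}\,3^{-s}$ for an $s$-dimensional manifold, and it applies unchanged to the variant of the algorithm with a linear-size lean set.
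\end{abstract}

\section{Introduction}

A standard way to infer the topology of a space from a sample is to connect nearby points into a complex and compute its homology. This requires a scale that says which points are nearby. When the density of the sample follows the local feature size~\cite{AB}, the right scale varies from place to place and has to be read off the data.

Dey, Dong and Wang~\cite{DDW} solved this problem for manifolds. Their algorithm {\sc LeanTopo} collects the midpoints of certain pairs of sample points into a \emph{lean set}, and takes the distance to this set as the local scale. It thins the sample at that scale and, following Chazal and Oudot~\cite{CO}, builds two nested Rips complexes. The main theorem of their paper~\cite[Theorem~3.10]{DDW} says that the inclusion between these complexes has the Betti numbers of the manifold as its ranks.

The original proof has two substantial topological parts. The first shows that sublevel sets of a scaled distance function are homotopy equivalent to the manifold. It uses an angle bound at critical points, a monotonicity estimate along Lieutier's flow~\cite{Lieutier}, and Grove's isotopy lemma~\cite{Grove}. The second passes from these sublevel sets to unions of balls, then to their nerves by a persistent nerve lemma, and then to Rips complexes by a further interleaving. Cavanna and Sheehy~\cite{CS} later treated adaptive samples for general landmark sets. They too use interleavings and critical point theory, now for a smoothed path metric, and they take the absence of small critical values as a hypothesis. Di Rocco et al.~\cite{DEEGH} applied adaptive Rips complexes to algebraic manifolds. We know of no other proof of the theorem of~\cite{DDW}.

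We replace both parts by direct constructions. At a point that is much closer to the manifold than to the lean set, the nearest points of the manifold all lie in roughly the same direction. A short step toward one of them therefore approaches all of them. We choose such steps continuously and repeat them. The result is a retraction \emph{with a bound on how far it moves points}. This bound lets us compare the Rips complexes with the manifold itself: a simplex is mapped to its convex hull and retracted, and its image stays close enough to its vertices for a straight-line homotopy.

The ingredients have precedents. Choosing points continuously from convex sets by a partition of unity is Browder's selection argument~\cite{Browder}, and reaching a nonconvex set by repeated selections is the method of Michael's work on paraconvex sets~\cite{Michael}. Kim et al.~\cite[Theorem~12]{KSCRW} retract offsets of constant width onto sets of positive $\mu$-reach. Adams and Mirth~\cite{AM} combine the convex hull map, the nearest-point projection and straight-line homotopies for Rips thickenings below the reach; Section~\ref{sec:maps} adapts that scheme. The nearest-point projection itself cannot be used here, because our simplices may meet the medial axis. The three estimates on the lean set and the subsample in Section~\ref{sec:sparse} follow the ideas of~\cite{DDW}. We prove them afresh, in the cruder form that is now sufficient.

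\section{Sparsification}
\label{sec:sparse}

Throughout, $\X\subset\R^k$ is a smooth compact $s$-dimensional manifold without boundary. We exclude the trivial case of a single point.

\paragraph*{Distances, angles, and sampling.}
Write $d(y,A)$ for the distance from a point $y$ to a set $A$. Put $\dX(y)=d(y,\X)$, and let $\Pi(y)$ be the set of points of $\X$ nearest to $y$. The \emph{medial axis} $M$ is the closure of $\{y:|\Pi(y)|\ge2\}$. The \emph{local feature size} $\lfs(x)=d(x,M)$ is positive, finite and $1$-Lipschitz on $\X$. A finite set $P\subset\X$ is \emph{$\eps$-dense} if $d(x,P)\le\eps\,\lfs(x)$ for all $x\in\X$.

We regard the tangent space $T_x$ as a linear subspace of $\R^k$. The angle between a unit vector $u$ and a subspace $E$ has sine $d(u,E)$. For subspaces of equal dimension, $\angle(E,E')$ is the largest principal angle. Its sine equals $\max\{d(w,E'):w\in E,\ |w|\le1\}$, and also equals the norm of the difference of the two orthogonal projections. So for unit vectors $u,u'$,
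\begin{equation}
|d(u,E)-d(u',E')|\le|u-u'|+\sin\angle(E,E').
\label{eq:angle}
\end{equation}
We use three standard facts of sampling theory. Their proofs are recalled in Appendix~\ref{app:standard}.

\begin{lemma}
\label{lem:standard}
Let $x\in\X$ and $\ell=\lfs(x)$.
\begin{enumerate}
\item[(a)] Every $z\in\X$ satisfies $d(z-x,T_x)\le|z-x|^2/(2\ell)$.
\item[(b)] If $v\in T_x$ and $|v|\le\ell/2$, then some $z\in\X$ has $|z-x|\le|v|$ and $|z-x-v|\le|v|^2/\ell$.
\item[(c)] If $p\in\X$ and $|p-x|\le\eps\ell$ with $0<\eps\le\frac14$, then $\sin\angle(T_p,T_x)\le4\eps$.
\end{enumerate}
\end{lemma}

The rest of this section works under the following assumption.

\begin{assumption}
\label{ass}
The sample $P$ is $\eps$-dense with $\eps\le10^{-4}$. Each $p\in P$ carries an $s$-dimensional subspace $\tT_p$ with $\sin\angle(\tT_p,T_p)\le10^{-3}$.
\end{assumption}

The algorithm computes the spaces $\tT_p$ from $P$ and $s$. Appendix~\ref{app:tangent} describes this step and shows that the assumption holds when $\eps\le10^{-4}\,3^{-s}$.

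\subsection{Lean set}

The constants fixed in~\cite{DDW} are
\[
\beta=\frac\pi5,\qquad c_\beta=\frac13\tan\frac\beta2,\qquad
\rho=\frac1{26}\cdot\frac{\cos2\beta}{1+\cos2\beta}=\frac{\sqrt5-2}{26}.
\]
They satisfy $0.587<\sin\beta<0.588$, $\;0.1<c_\beta<0.11$, and $0.009<\rho<\frac1{108}$.

\begin{definition}[\cite{DDW}]
Two distinct points $p,q\in P$ form a \emph{good pair} if
\begin{enumerate}
\item[(G1)] $q-p$ makes an angle of at least $\beta$ with each of $\tT_p$ and $\tT_q$, and
\item[(G2)] no point of $P$ lies in the ball of radius $c_\beta|p-q|$ about $\frac{p+q}2$.
\end{enumerate}
The \emph{lean set} $L$ consists of the midpoints of the good pairs. The \emph{lean feature size} is $f(y)=d(y,L)$, for $y\in\R^k$.
\end{definition}

In~\cite{DDW}, condition (G1) is stated equivalently with the normal spaces $\tT_p^\perp$. If $L\ne\emptyset$, then $f$ is $1$-Lipschitz. If $L=\emptyset$, we put $f\equiv\infty$; this case is ruled out in the proof of Theorem~\ref{thm:main}.

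The first estimate says that two nearest points at a wide angle force a lean point nearby.

\begin{proposition}
\label{prop:upper}
If $y\notin\X$ and $a,b\in\Pi(y)$ satisfy $\cos\angle ayb\le\frac3{10}$, then $f(y)\le3\,\dX(y)$.
\end{proposition}

\begin{proof}
Rescale so that $\dX(y)=1$, and write $\angle ayb=2\theta$. Then $\sin\theta\ge\sqrt{0.35}>0.591$, so $\theta>\beta$ and $|a-b|=2\sin\theta\in[1,2]$. Since $y\in M$, both $\lfs(a)$ and $\lfs(b)$ are at most $1$. Choose $p,q\in P$ with $|p-a|\le\eps\,\lfs(a)\le\eps$ and $|q-b|\le\eps\,\lfs(b)\le\eps$. We check that $p,q$ is a good pair.

Let $u$ and $u'$ be the unit vectors along $b-a$ and $q-p$. Then $|u-u'|\le2\cdot2\eps/|a-b|\le4\eps$. The vector $y-a$ is a unit normal at $a$, so $d(u,T_a)\ge\langle u,y-a\rangle=\sin\theta$. By~\eqref{eq:angle}, Lemma~\ref{lem:standard}(c) and Assumption~\ref{ass},
\[
d(u',\tT_p)\ge\sin\theta-4\eps-4\eps-10^{-3}>0.589>\sin\beta.
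\]
The same holds at $q$, which gives (G1).

The midpoint of $ab$ is at distance $\cos\theta$ from $y$. Its distance from $\X$ is therefore at least
\[
1-\cos\theta=\tfrac12\tan\tfrac\theta2\cdot|a-b|\ge\tfrac32c_\beta|a-b|\ge0.15\,|a-b|.
\]
So the distance from the midpoint of $pq$ to $\X$ is at least $0.15\,|a-b|-\eps>0.11\,(|a-b|+2\eps)\ge c_\beta|p-q|$. This gives (G2).

It follows that $f(p)\le\frac12|p-q|\le1+\eps$, and $f(y)\le|y-p|+f(p)\le2+2\eps<3$.
\end{proof}

The second estimate keeps the lean set away from the sample.

\begin{proposition}
\label{prop:lower}
Every $z\in P$ satisfies $\lfs(z)\le16f(z)$.
\end{proposition}

\begin{proof}
Let $m$ be the midpoint of any good pair $p,q$, and put $h=|p-q|$. By (G1), \eqref{eq:angle} and Lemma~\ref{lem:standard}(a),
\[
\frac12<\sin\beta-10^{-3}\le d\Bigl(\frac{q-p}h,T_p\Bigr)\le\frac h{2\,\lfs(p)}.
\]
Thus $\lfs(p)\le h$. By (G2), $h\le10|z-m|$. Hence $\lfs(z)\le\lfs(p)+\frac h2+|z-m|\le16|z-m|$.
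\end{proof}

\subsection{Computing the subsample}

The sample is thinned greedily, as in Algorithm~\ref{alg:lean}. We need only one property of the output.

\begin{algorithm}[h]
\caption{{\sc Lean}$(P)$, from~\cite{DDW}}
\label{alg:lean}
\begin{algorithmic}[1]
\STATE Compute the spaces $\tT_p$ and the lean set $L$; set $Q:=\emptyset$ and $W:=P$.
\WHILE{$W\ne\emptyset$}
\STATE Move a point $q\in W$ with the largest $f(q)$ from $W$ to $Q$.
\STATE Discard every $p\in W$ with $|p-q|\le\rho f(q)$.
\ENDWHILE
\STATE Return $Q$.
\end{algorithmic}
\end{algorithm}

\begin{proposition}
\label{prop:cover}
If $L\neq\emptyset$, then every $x\in\X$ has a point $q\in Q$ with $|x-q|<2\rho f(q)$. In particular $L\cap\X=\emptyset$.
\end{proposition}

\begin{proof}
Take $p\in P$ with $|x-p|\le\eps\,\lfs(x)$. Then $\lfs(x)\le2\,\lfs(p)\le32f(p)$ by Proposition~\ref{prop:lower}. Whether $p$ is kept or discarded, some $q\in Q$ has $|p-q|\le\rho f(q)$, and so $f(p)\le(1+\rho)f(q)$. Also $f(q)>0$ by Proposition~\ref{prop:lower}. Hence $|x-q|\le(33\eps+\rho)f(q)<2\rho f(q)$. Since this is less than $d(q,L)$, we have $x\notin L$.
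\end{proof}

\subsection{Linear-size lean set}
\label{sec:linear}

A variant in~\cite[Section~2.3]{DDW} keeps, for each $p\in P$ that belongs to a good pair, only the midpoint of one shortest good pair containing $p$. This leaves at most $|P|$ lean points. The proofs above use just two properties of $L$: each of its points is the midpoint of a good pair, and $f(p)\le\frac12|p-q|$ for every good pair $p,q$. The smaller set has both properties. So all our statements hold for it as well, with the same constants.

\section{Homology inference}

We write $\homo_i$ for homology with any fixed group of coefficients, and identify a finite complex with its geometric realization. In Sections~\ref{sec:retract} and~\ref{sec:maps}, $\X$ may be any nonempty compact set and $L$ any finite set disjoint from it. We keep the notation $f=d(\cdot,L)$ and put
\[
\mu=\tfrac27,\qquad U=\{y\in\R^k:\dX(y)<\mu f(y)\}.
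\]
The set $U$ is an open neighborhood of $\X$. It is all of $\R^k$ when $L=\emptyset$.

\subsection{A retraction and its displacement}
\label{sec:retract}

\begin{proposition}
\label{prop:retract}
Suppose that $\cos\angle ayb\ge\frac3{10}$ for all $y\in U\setminus\X$ and all $a,b\in\Pi(y)$. Then there is a continuous map $r:U\to\X$ with $|r(y)-y|\le\frac72\dX(y)$. In particular, $r$ fixes $\X$ pointwise.
\end{proposition}

\begin{proof}
Put $t=\frac3{10}-\mu=\frac1{70}$ and $\lambda=1-\frac12t^2$. Call $w\in\R^k$ a \emph{step} for $y\in U\setminus\X$ if
\begin{equation}
|w-b|+\mu|w-y|<\lambda\,\dX(y)\qquad\text{for all }b\in\Pi(y).
\label{eq:step}
\end{equation}
Every such $y$ has a step. Indeed, take any $a\in\Pi(y)$ and let $w=y+t(a-y)$. For $b\in\Pi(y)$, the law of cosines gives
\[
|w-b|\le\sqrt{1-\tfrac35t+t^2}\;\dX(y)<\bigl(1-\tfrac3{10}t+\tfrac12t^2\bigr)\dX(y).
\]
Adding $\mu|w-y|=\mu t\,\dX(y)$ yields~\eqref{eq:step}.

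For fixed $y$, the steps form a convex set, because the left side of~\eqref{eq:step} is convex in $w$. For fixed $w$, the set $V_w$ of points having $w$ as a step is open. To see this, suppose that $y_n\to y$ in $U\setminus\X$ and that $b_n\in\Pi(y_n)$ violates~\eqref{eq:step} at $y_n$. Then any limit point of the $b_n$ lies in $\Pi(y)$ and violates~\eqref{eq:step} at $y$.

Take a locally finite partition of unity $(\chi_w)$ on $U\setminus\X$ subordinate to the cover $(V_w)$, and put $g(y)=\sum_w\chi_w(y)\,w$. By convexity, $g(y)$ is a step for $y$. Extend $g$ by the identity on $\X$. Then
\begin{equation}
\dX(g(y))+\mu|g(y)-y|\le\lambda\,\dX(y)\qquad\text{for all }y\in U.
\label{eq:descent}
\end{equation}
This inequality shows that $g$ is continuous at the points of $\X$ too. It also shows that $g(U)\subseteq U$, because
\[
\dX(g(y))\le\dX(y)-\mu|g(y)-y|<\mu\bigl(f(y)-|g(y)-y|\bigr)\le\mu f(g(y)).
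\]
So we may iterate $g$. By~\eqref{eq:descent} we have $\dX(g^n(y))\le\lambda^n\dX(y)$, and by telescoping,
\[
\mu\,|g^m(y)-g^n(y)|\le\dX(g^n(y))-\dX(g^m(y))\le\lambda^n\dX(y)\qquad(m\ge n\ge0).
\]
Thus $g^n$ converges locally uniformly to a continuous map $r:U\to\X$. Taking $n=0$ and $m\to\infty$ gives the bound on $|r(y)-y|$.
\end{proof}

\subsection{Two homotopies and inference}
\label{sec:maps}

Now let $L\ne\emptyset$. Call a finite set $\sigma\subset\X$ \emph{$\alpha$-small} if $|p-q|\le\alpha(f(p)+f(q))$ for all $p,q\in\sigma$. For a finite set $Q\subset\X$, the weighted Rips complex $R^\alpha(Q)$ has the nonempty $\alpha$-small subsets of $Q$ as its simplices.

\begin{theorem}
\label{thm:general}
Let $r:U\to\X$ be continuous with $|r(y)-y|\le\frac72\dX(y)$. Let $0<\rho<\frac1{108}$, and let $Q\subset\X$ be a finite set such that
\[
S(x)=\{q\in Q:|x-q|<2\rho f(q)\}
\]
is nonempty for every $x\in\X$. Then, for every $i\ge0$, the inclusion $\iota:R^{2\rho}(Q)\to R^{12\rho}(Q)$ induces a map on $\homo_i$ whose image is isomorphic to $\homo_i(\X)$.
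\end{theorem}

\begin{proof}
If $\sigma\subset\X$ is $\alpha$-small and $F=\max_\sigma f$, then $\conv\sigma$ has diameter at most $2\alpha F$. Hence
\begin{equation}
\dX(y)\le2\alpha F\quad\text{and}\quad f(y)\ge(1-2\alpha)F\qquad\text{for all }y\in\conv\sigma.
\label{eq:hull}
\end{equation}
For $\alpha=12\rho<\frac19$ this gives $\dX(y)<\frac29F<\frac27f(y)$. So \emph{the convex hull of every $12\rho$-small set lies in $U$}.

Let $j:R^{12\rho}(Q)\to U$ be the map that sends each vertex to itself and is affine on simplices. Define
\[
\X\xrightarrow{\ \varphi\ }R^{2\rho}(Q)\xrightarrow{\ \iota\ }R^{12\rho}(Q)\xrightarrow{\ \psi\ }\X
\]
as follows. We put $\psi=r\circ j$. The point $\varphi(x)$ has barycentric coordinates proportional to the numbers $\max\{0,\,2\rho f(q)-|x-q|\}$, $q\in Q$. Their support is $S(x)$, and $S(x)\cup\{x\}$ is $2\rho$-small by the triangle inequality. So $\varphi$ is well defined and continuous.

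\smallskip
\emph{First homotopy: $\psi\iota\varphi\simeq\mathrm{id}_\X$.}
The segment from $x$ to $j\iota\varphi(x)$ lies in $\conv(S(x)\cup\{x\})\subset U$. Move along this segment and apply $r$.

\smallskip
\emph{Second homotopy: $\iota\varphi\psi\iota\simeq\iota$.}
Let $\xi$ be a point of a simplex $\sigma$ of $R^{2\rho}(Q)$. Put $F=\max_\sigma f$, $y=j\iota(\xi)$ and $x=r(y)$. By~\eqref{eq:hull}, $|x-y|\le\frac72\cdot4\rho F=14\rho F$. So for $p\in\sigma$ and $q\in S(x)$,
\begin{equation}
|p-q|\le|p-y|+|y-x|+|x-q|\le18\rho F+2\rho f(q).
\label{eq:cross}
\end{equation}
Applying this at a vertex where $f$ equals $F$ gives $f(q)\ge\frac{1-18\rho}{1+2\rho}F\ge0.8F$. By~\eqref{eq:hull}, every $p\in\sigma$ has $f(p)\ge0.9F$. Hence $18F\le12f(p)+10f(q)$, and~\eqref{eq:cross} yields
\[
|p-q|\le12\rho\,(f(p)+f(q)).
\]
Thus $\sigma\cup S(x)$ is a simplex of $R^{12\rho}(Q)$. It contains both $\iota(\xi)$ and $\iota\varphi(x)=\iota\varphi\psi\iota(\xi)$. Linear interpolation of barycentric coordinates is therefore a homotopy between the two maps.

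\smallskip
By the first homotopy, $(\iota\varphi)_*$ is injective. Its image lies in the image of $\iota_*$. By the second homotopy, $\iota_*=(\iota\varphi)_*(\psi\iota)_*$, so the two images are equal.
\end{proof}

\subsection{Correctness of the computation}

Algorithm~\ref{alg:topo} is the full procedure. As in~\cite{DDW}, it uses coefficients in $\mathbb{Z}_2$.

\begin{algorithm}[h]
\caption{{\sc LeanTopo}$(P)$, from~\cite{DDW}}
\label{alg:topo}
\begin{algorithmic}[1]
\STATE Set $Q:=\text{\sc Lean}(P)$, and build $R^{2\rho}(Q)$ and $R^{12\rho}(Q)$.
\STATE For each $i$, return the rank of the map $\homo_i(R^{2\rho}(Q))\to\homo_i(R^{12\rho}(Q))$ induced by inclusion.
\end{algorithmic}
\end{algorithm}

We can now prove the main theorem of~\cite{DDW}, with an explicit bound in place of ``sufficiently small''.

\begin{theorem}
\label{thm:main}
Suppose that $P$ is an $\eps$-dense sample of a smooth compact manifold $\X\subset\R^k$ without boundary, whose dimension $s$ is known. If $\eps\le10^{-4}\,3^{-s}$, then {\sc LeanTopo}$(P)$ returns the rank of $\homo_i(\X;\mathbb{Z}_2)$ for every $i\ge0$. More generally, with any coefficients,
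\[
\mathrm{image}\bigl(\homo_i(R^{2\rho}(Q))\to\homo_i(R^{12\rho}(Q))\bigr)\cong\homo_i(\X).
\]
\end{theorem}

\begin{proof}
Assumption~\ref{ass} holds by Proposition~\ref{prop:tangent}. The lean set is disjoint from $\X$, trivially if it is empty and by Proposition~\ref{prop:cover} otherwise. Every $y\in U\setminus\X$ has $f(y)>\frac72\dX(y)>3\,\dX(y)$. So Proposition~\ref{prop:upper} gives the hypothesis of Proposition~\ref{prop:retract}, and we obtain the retraction $r:U\to\X$.

If $L$ were empty, $\X$ would be a retract of $\R^k$ and hence contractible. This is impossible, since $\X$ has a nonzero $\mathbb{Z}_2$ fundamental class when $s\ge1$ and is disconnected when $s=0$. So $L\ne\emptyset$. By Proposition~\ref{prop:cover} every $S(x)$ is nonempty, and Theorem~\ref{thm:general} applies.
\end{proof}

\section{Discussion}

The bound on $\eps$ depends neither on the shape of $\X$ nor on the ambient dimension. The intrinsic dimension enters only through the estimation of tangent spaces. If these are supplied as in Assumption~\ref{ass}, then $\eps\le10^{-4}$ is enough. We have not optimized these numbers. Propositions~\ref{prop:upper} and~\ref{prop:lower} are coarser than the intermediate bounds in~\cite[Theorem~2.5]{DDW}, which the main theorem turns out not to need. Like the original analysis, ours does not cover the more aggressive thresholds used in the experiments of~\cite{DDW}.

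\paragraph*{Extensions.}
Sections~\ref{sec:retract} and~\ref{sec:maps} do not use smoothness. To treat another class of compact sets, it would suffice to compute a nonempty finite set $L$ and a subsample $Q$ for which Propositions~\ref{prop:upper} and~\ref{prop:cover} hold. We leave open how to do this in the absence of tangent spaces.

\appendix

\section{Deferred Proofs}
\label{app:standard}

\paragraph{Proof of Lemma~\ref{lem:standard}.}
(a) Let $n$ be a unit normal at $x$, and let $\tau=\sup\{t:\Pi(x+tn)=\{x\}\}$. The tubular neighborhood theorem gives $\tau>0$. By~\cite[Theorem~4.8(6)]{Federer}, if $0<\tau<\infty$, then $x+\tau n$ is not interior to the set of points with a unique nearest point; that is, $x+\tau n\in M$. So $\tau\ge\ell$, and $|z-x-tn|\ge t$ for all $z\in\X$ and $0<t<\ell$. Squaring and letting $t\to\ell$ gives $\langle n,z-x\rangle\le|z-x|^2/(2\ell)$. Now maximize over $n$.

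This also shows that $\ell$ is finite. Otherwise $\X$ would be a compact open subset of the flat $x+T_x$, and hence a single point.

(b) Let $\gamma$ be the unit-speed geodesic of $\X$ that leaves $x$ in the direction of $v$. Its acceleration is normal to $\X$. Apply (a) at $\gamma(t)$ to the point $\gamma(t+h)$, and let $h\to0$. This gives $|\gamma''(t)|\le1/\lfs(\gamma(t))\le2/\ell$ for $0\le t\le\ell/2$. By Taylor's theorem, $z=\gamma(|v|)$ has the required properties.

(c) Take any $v\in T_p$ with $|v|=\eps\ell$. Since $\lfs(p)\ge\frac34\ell$, part (b) at $p$ gives $z\in\X$ with $|z-x|\le2\eps\ell$ and $|z-p-v|\le\frac43\eps^2\ell$. Write $v=(z-x)-(p-x)-(z-p-v)$, and apply (a) to the first two terms. We get $d(v,T_x)\le(2+\frac12+\frac43)\eps^2\ell\le4\eps|v|$. \qed

\section{Estimating Tangent Spaces}
\label{app:tangent}

The estimator of~\cite{DDW} at a point $p\in P$ starts from $E_0=\{0\}$. For $i=0,\dots,s-1$, call $p'\in P\setminus\{p\}$ a \emph{candidate} if $p'-p$ makes an angle of at least $\frac\pi2-\beta$ with $E_i$. For $i=0$ this is no restriction. Let $p_{i+1}$ be a candidate nearest to $p$, and let $E_{i+1}$ be the span of $E_i$ and $p_{i+1}-p$. The output is $\tT_p=E_s$. The analysis in~\cite{DDW} goes through the volume and edge lengths of a simplex. A linear recurrence is enough.

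\begin{proposition}
\label{prop:tangent}
If $P$ is $\eps$-dense with $\eps\le\frac1{24}$, then a candidate exists at every stage, and $\sin\angle(\tT_p,T_p)\le2\cdot3^s\eps$.
\end{proposition}

\begin{proof}
Let $\ell=\lfs(p)$ and $i<s$. Since $\dim E_i<\dim T_p$, there is a vector $v\in T_p$ orthogonal to $E_i$ with $|v|=3\eps\ell$. Take $z$ from Lemma~\ref{lem:standard}(b) at $p$, and then $p'\in P$ with $|p'-z|\le\eps\,\lfs(z)\le\eps(1+3\eps)\ell$. We have
\[
|p'-p-v|\le\eps(1+12\eps)\ell\le\tfrac12|v|.
\]
So $p'-p$ is nonzero and within angle $\frac\pi6<\beta$ of $v$, which makes $p'$ a candidate. Hence $|p_{i+1}-p|\le|p'-p|\le\frac92\eps\ell$. By Lemma~\ref{lem:standard}(a), the unit vector $u$ along $p_{i+1}-p$ satisfies $d(u,T_p)\le3\eps$.

Put $\delta_i=\max\{d(w,T_p):w\in E_i,\ |w|\le1\}$. Write a vector $w\in E_{i+1}$ with $|w|\le1$ as $w'+cu$, where $w'\in E_i$. Then $|c|\cos\beta\le d(w,E_i)\le1$, so $|c|\le\frac54$ and $|w'|\le3$. Therefore $\delta_{i+1}\le3\delta_i+4\eps$. Since $\delta_0=0$, we conclude that $\sin\angle(\tT_p,T_p)=\delta_s\le2(3^s-1)\eps$.
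\end{proof}

\end{document}
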